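\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bX}{\bar{\mathcal{X}}}
\newcommand{\fg}{\mathfrak{g}}
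\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\Hct}{\mathfrak{H}^{\mathrm{ct}}_{n,r}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MF}{\mathbf{MF}}
\newcommand{\MFfr}{\mathbf{MF}^{\mathrm{fr}}_{n,r}}
\newcommand{\SBim}{\mathbf{SBim}}
\newcommand{\Ho}{\mathrm{Ho}^{b}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Kos}{\mathrm{Kos}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}

\title[Framed matrix factorizations and cyclotomic Hecke algebras]{Framed matrix factorizations categorify the cyclotomic Hecke algebra}
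\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oblomkov and Rozansky mapped the cyclotomic Hecke algebra of level $r$ to the K-theory of a category of framed matrix factorizations, and showed that the map is injective for $r=1$. We prove their conjecture that it is an isomorphism, for all $r$ and with integer coefficients. The cyclotomic relation and the Ariki--Koike basis both lift to the category: it is the quotient of a framed affine Hecke category by one Koszul complex, and it has a semiorthogonal decomposition with $r^nn!$ pieces. We also prove their conjecture that for $r=1$ it is monoidally equivalent to the homotopy category of Soergel bimodules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine the structure of the category of framed matrix factorizations of Oblomkov and Rozansky \cite{OR18}, and we prove the two conjectures made in section 1.3 of that paper.

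\subsection{Hecke algebras}

Let $n,r\ge1$. Choose a closed subgroup $A\subset(\CC^*)^r$ and denote its coordinate characters by $a_1,\dots,a_r$. Our ground ring $\Lambda$ is the representation ring of $\CC^*_q\times A$. The main case is $A=(\CC^*)^r$, where $\Lambda=\ZZ[q^{\pm1},a_1^{\pm1},\dots,a_r^{\pm1}]$. Smaller subgroups specialize the parameters.

The affine braid group has generators $\sigma_1,\dots,\sigma_{n-1}$, which satisfy the braid relations, and pairwise commuting generators $\Delta_1,\dots,\Delta_n$. The remaining relations are
\begin{equation}\label{eq:aff}
\Delta_i=\sigma_i\Delta_{i+1}\sigma_i,\qquad \sigma_i\Delta_j=\Delta_j\sigma_i\quad(j\ne i,i+1).
\end{equation}
The cyclotomic Hecke algebra $\Hct$ is the quotient of its group algebra over $\Lambda$ by
\begin{equation}\label{eq:hecke}
(\sigma_i-q)(\sigma_i+q^{-1})=0,\qquad \prod_{j=1}^r(\Delta_n-a_j)=0 .
\end{equation}
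For $w\in S_n$ let $\sigma_w$ be the positive braid given by a reduced word of $w$. By the theorem of Ariki and Koike \cite{AK}, the elements
\begin{equation}\label{eq:AK}
\Delta_1^{\lambda_1}\cdots\Delta_n^{\lambda_n}\sigma_w,\qquad 0\le\lambda_i\le r-1,\quad w\in S_n,
\end{equation}
form a $\Lambda$-basis of $\Hct$.

\subsection{Framed matrix factorizations}

Let $G=\mathrm{GL}_n(\CC)\supset B\supset T$, with $B$ upper-triangular and $T$ diagonal. The Lie algebras are $\fg\supset\fb\supset\ft$, and $\fn=[\fb,\fb]$. A point of the flag variety $\fB$ is a flag $F=(F_1\subset\dots\subset F_n=\CC^n)$, with Borel subalgebra $\fb_F\supset\fn_F$. Put
\[
\tg=\{(X,F): X\in\fb_F\},\qquad T^*\fB=\{(F,Y):Y\in\fn_F\},\qquad \cV_r=\Hom(\CC^r,\CC^n).
\]
We consider the following spaces and potentials:
\[
\cX_\ell=\fg\times(T^*\fB)^\ell\times\cV_r,\quad W_i=\Tr(XY_i);\qquad\quad
\bX=\tg\times T^*\fB\times\cV_r,\quad \bar W=\Tr(XY).
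\]
They carry an action of $\hat G=G\times\CC^*_q\times A$. Here $\CC_q^*$ has weight $2$ on $X$ and $-2$ on $Y$, and $A$ scales the $j$-th column of $v\in\cV_r$ by $a_j$. The cohomological grading comes from a further torus $\CC^*_t$, and linear functions of $Y$ have degree $2$. A point is \emph{stable} if $\CC\langle X,Y\rangle\,v(\CC^r)=\CC^n$ for each of its matrices $Y$. The framed category is
\begin{equation}\label{eq:def}
\MFfr=\MF(\bX^{\st},\bar W)\simeq\MF(\cX_2^{\st},W_2-W_1).
\end{equation}
The equivalence is Kn\"orrer periodicity. The second form carries the convolution
\[
\cF\star\cG=\pi_{13*}(\pi_{12}^*\cF\otimes\pi_{23}^*\cG),\qquad \pi_{ij}\colon\cX_3^{\st}\to\cX_2^{\st}.
\]

Throughout, $\MF$ denotes the derived category of $\hat G$-equivariant graded coherent factorizations \cite{EP,Hi}, that is, matrix factorizations on the quotient stack. In \cite{OR16,OR18} the stack $\bX/G$ is written as $(\fb\times G\times\fn\times\cV_r)/B^2$, and equivariance is encoded by Chevalley--Eilenberg resolutions. We take the derived category on the stack as the definition, and our proofs do not use that presentation.

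\subsection{K-theory and Soergel bimodules}

Theorem 1.3.2 of \cite{OR18} provides a homomorphism $\phi^{\mathrm{ct}}$ from $\Hct$ to the Grothendieck ring $\mathrm K(\MFfr)$, and states that it is injective for $r=1$. We rebuild this homomorphism below and prove \cite[Conjecture 1.3.3]{OR18}.

\begin{theorem}\label{thm:K}
For all $n,r\ge1$ and all $A$, the map $\phi^{\mathrm{ct}}\colon\Hct\to\mathrm K(\MFfr)$ is an isomorphism of $\Lambda$-algebras.
\end{theorem}

A commutative relative of this statement is the theorem of Krylov, Paegelow and Shlykov \cite{KPS}, which identifies the K-theory of the Gieseker variety with the Jucys--Murphy center of $\Hct$.

Let $R=\CC[\ft]$. Let $\SBim_n$ be the category of graded Soergel $R$-bimodules and $\Ho(\SBim_n)$ its bounded homotopy category. Our second result is \cite[Conjecture 1.3.4]{OR18}.

\begin{theorem}\label{thm:S}
Let $A$ be trivial. There is an exact monoidal equivalence
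\[
\Ho(\SBim_n)\simeq\MF^{\mathrm{fr}}_{n,1}.
\]
For general $A$, the right side is a direct sum of copies of the left side, indexed by the characters of $A$.
\end{theorem}

The closest earlier result is \cite{OR20}. It compares Soergel bimodules with an additive subcategory of a closely related category of stable matrix factorizations. Theorem~\ref{thm:S} describes the whole triangulated category.

\subsection{The cyclotomic quotient}

Both theorems come from a description of $\MFfr$ that holds for every $r$. Let $\St=\tg\times_\fg\tg$. For $r\ge0$ consider the convolution category
\[
\cC_r=D^b\mathrm{Coh}^{\hat G}(\St\times\cV_r).
\]
Thus $\cC_0$ is the graded coherent affine Hecke category. The unit $\one$ is the structure sheaf of the diagonal $\tg\times\cV_r$. Let $\cL_i$ be the line bundle $(F_i/F_{i-1})^*$ on the diagonal, and put $\cL^\lambda=\cL_1^{\lambda_1}\star\dots\star\cL_n^{\lambda_n}$. Let $\Kos$ be the structure sheaf of the locus $v(\CC^r)\subset F_{n-1}$ in the diagonal. It has a Koszul resolution
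\begin{equation}\label{eq:kos}
\Kos\simeq\bigl[\,\textstyle\bigwedge^r\cK\to\dots\to\bigwedge^2\cK\to\cK\to\one\,\bigr],\qquad \cK=\bigoplus_{j=1}^r a_j^{-1}\cL_n .
\end{equation}

A \emph{twist} of an object is its tensor product with a character of $\CC^*_q\times A$. We write $\langle\cdots\rangle$ for the triangulated subcategory generated by all twists of the listed objects. Below we construct invertible objects $\sigma_w\in\cC_r$ and a monoidal restriction functor $\res\colon\cC_r\to\MFfr$.

\begin{theorem}\label{thm:main}
Let $n,r\ge1$.
\begin{enumerate}
\item The functor $\res$ restricts to an equivalence
\[
\bigl\langle\,\cL^\lambda\star\sigma_w\ :\ 0\le\lambda_i\le r-1,\ w\in S_n\,\bigr\rangle\xrightarrow{\ \sim\ }\MFfr .
\]
\item The $r^nn!$ subcategories $\langle\res(\cL^\lambda\star\sigma_w)\rangle$, with $(\lambda,w)$ as above, form a semiorthogonal decomposition of $\MFfr$. Each is equivalent to the bounded derived category of finitely generated $\CC^*_q\times A$-equivariant $R$-modules.
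\item Let $\cI\subset\cC_r$ be the thick two-sided ideal generated by $\Kos$. Then $\res$ induces a monoidal equivalence $\cC_r/\cI\simeq\MFfr$.
\end{enumerate}
\end{theorem}

For $n=1$, part (2) is Beilinson's decomposition for $\mathbb A^1\times\PP^{r-1}$. For $r=1$ we obtain a flattening functor from the affine to the finite Hecke category.

\begin{cor}\label{cor:flat}
There is an exact monoidal functor $\cC_0\to\Ho(\SBim_n)$ that sends $\cL_n$ to the unit and $\sigma_i$ to the corresponding Rouquier complex.
\end{cor}

Functors of this kind were proposed in \cite{GNR,El}. They were constructed on the additive category of affine Soergel bimodules in \cite{MMV,EH}. In the ungraded monodromic setting Tolmachov \cite{To} constructed one on perfect complexes on $\St/G$, and left open its extension to all coherent complexes. We do not compare our functor with these, and we do not treat the conjecture of \cite{GNR} on the dg flag Hilbert scheme.

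\subsection{Outline of the proof}

Since braids are invertible, it is enough to understand morphisms from $\one$ to $\cL^\nu\star\cF$, with $\cF$ in the finite Hecke category. These are the $B$-equivariant cohomology of a complex on the vector space $\fb\times\fn\times\cV_r$. In the framed category one takes cohomology over the stable locus instead. The key step is a bound on the torus weights of this complex, proved by induction along $\PP^1$-fibrations. One choice of cocharacters then gives semiorthogonality. Another shows that the unstable locus contributes nothing if all $\nu_i\le r-1$.

The last argument is the method of windows \cite{Te,HL,BFK}, and the weight bound has the shape of the degree condition for stable envelopes \cite{Ok}. The objects $\sigma_i$ are the kernels of Bezrukavnikov and Riche \cite{BR12}. Comparing sheaves on $\St$ with Soergel bimodules through the Kostant slice is a known technique \cite{Do,BR22}. We include a proof of the version we need, since it follows quickly from the weight bound.

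Section~\ref{sec:conv} constructs $\res$ and generators of $\cC_r$. Section~\ref{sec:weights} contains the weight estimates, and section~\ref{sec:braids} treats the finite Hecke category. The theorems are proved in section~\ref{sec:proofs}.

\section{Convolution categories}\label{sec:conv}

In this section we pass from matrix factorizations to sheaves on $\St$. All functors are derived, and $N=\dim\fB$.

\subsection{Matrix factorizations}

Let the underlying variety be smooth and quasi-projective. Besides base change, the projection formula and Grothendieck duality, we use the following facts from \cite{EP,Hi}.
\begin{itemize}
\item[(M1)] Every object is represented by a vector bundle of finite rank with a differential. It is locally contractible outside the critical locus. Restriction to an invariant open set containing the critical locus is an equivalence.
\item[(M2)] Restriction to any invariant open set is essentially surjective.
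\item[(M3)] (Kn\"orrer periodicity \cite{Is,Sh}, \cite[Theorem 1.2 and section 4]{Hi}.) Let $\cN$ be an equivariant vector bundle and $s$ a regular invariant section of $\cN^*$ with zero scheme $Z$. Let $W$ be a potential on the base that is either zero or flat on $Z$. Pull-back to $\cN|_Z$ followed by push-forward to $\cN$ is an equivalence $\MF(Z,W)\simeq\MF(\cN,W+s)$. If $W=0$ and $\CC_t^*$ acts trivially on $Z$, the source is the bounded equivariant derived category of $Z$.
\end{itemize}
Non-proper push-forwards are taken in the coderived category of quasi-coherent factorizations, which contains $\MF$ as a full subcategory.

\subsection{The restriction functor}

The part $\St_w$ of $\St$ over the $G$-orbit in $\fB^2$ labelled by $w$ is a vector bundle of total dimension $n^2$. Hence $\St$ is a complete intersection in $\fg\times\fB^2$ and agrees with the derived fiber product. Convolution makes $\cC_r$ the homotopy category of a monoidal stable $\infty$-category \cite{BNP}, and pull-back $\cC_0\to\cC_r$ is monoidal.

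The subvariety $\tg\subset\fg\times\fB$ is the zero scheme of the section $\xi\mapsto\Tr(X\xi)$ of $\fn_F^*$. Let $\cA=\bigwedge^\bullet\fn_F$ be its Koszul dg algebra, and let $\omega$ be the inverse of the top term of $\cA$, a shifted line bundle. Applying (M3) to the second flag and then to the first gives equivalences
\[
\cC_r\xrightarrow{\ \bar\Psi\ }\MF(\bX,\bar W)\xrightarrow{\ \kappa\ }\MF(\cX_2,W_2-W_1).
\]
We normalize $\kappa$ by tensoring with $\omega$ on the first flag. It is also an equivalence over the open set where $(X,Y_2,v)$ is stable. Since $Y_1=Y_2$ on the critical locus, (M1) now gives the equivalence in \eqref{eq:def}. Define
\[
\res(\cF)=\bar\Psi(\cF)|_{\bX^{\st}} .
\]

\begin{prop}\label{prop:res}
The functor $\res$ is essentially surjective and monoidal, and $\res(\Kos)=0$.
\end{prop}

\begin{proof}
Essential surjectivity is (M2). The factorization $\bar\Psi(\Kos)$ is supported where $F_{n-1}$ contains $v(\CC^r)$ and is preserved by $X$ and $Y$. Such points are unstable, so $\res(\Kos)=0$.

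We show that $\Psi=\kappa\bar\Psi$ is monoidal. This is a form of the compatibility of linear Koszul duality with convolution, compare \cite{MR}. Represent objects of $\cC_r$ by bounded $\cO$-flat dg $\cA$-bimodules $M$ on $\fg\times\fB^2\times\cV_r$. Convolution is $M\otimes_\cA M'$ followed by push-forward along the middle flag. Let $\xi_b$ and $y_b$ be dual local bases of $\fn_F$ and $\fn_F^*$. Then
\[
\Psi(M)=\Bigl(\omega\otimes M\otimes\cO_{\cX_2},\ d_M+\sum_b y^{(2)}_b\xi^{(2)}_b-\sum_b y^{(1)}_b\xi^{(1)}_b\Bigr).
\]
In $\Psi(M)\star\Psi(M')$, push forward first along the middle copy of $\fn_F$. The result is $\Psi$ applied to the push-forward along the middle flag of the bimodule
\[
C(M,M')=\Bigl(\omega\otimes M\otimes\Sym(\fn_F^*)\otimes M',\ d+\sum_b y_b\eta_b\Bigr),\qquad \eta_b=\xi_b\otimes1-1\otimes\xi_b .
\]
The operators $\eta_b$ are closed, so multiplication by $\eta_1\cdots\eta_N$ defines a natural morphism
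\[
M\otimes_\cA M'\to C(M,M').
\]
If $M$ is free as a right $\cA$-module, this is a quasi-isomorphism by exactness of the Koszul complex. Since $\fB\times\tg\times\cV_r$ is smooth, every $M$ is locally a perfect right $\cA$-module. So the morphism is always a quasi-isomorphism. The functor $\Psi$ inverts quasi-isomorphisms of bounded below bimodules, as one sees by filtering the cone by truncations. Thus $\Psi(M\star M')\simeq\Psi(M)\star\Psi(M')$.

In a triple product the maps attached to the two middle flags commute, so these isomorphisms respect associativity. An equivalence that preserves products preserves the unit.

It remains to restrict to the stable locus, for which we argue as in \cite[Lemma 2.2.1]{OR18}. By (M1), $\pi_{12}^*\cF\otimes\pi_{23}^*\cG$ is locally contractible outside $Y_1=Y_2=Y_3$. The complement of $\cX_3^{\st}$ in $\pi_{13}^{-1}(\cX_2^{\st})$ is closed and misses this locus. Removing it therefore does not change $\pi_{13*}$.
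\end{proof}

\subsection{Bott--Samelson objects}

Let $p\colon\fB\to\fP_i$ be the $\PP^1$-bundle that forgets $F_i$, and let $\Omega_p$ be its relative cotangent bundle. Let $\tg_i$ be the variety of pairs consisting of a flag in $\fP_i$ and a matrix preserving it. Define
\[
\sB_i=q\,\cO_{\tg\times_{\tg_i}\tg}\in\cC_0 .
\]
We use the same notation for objects of $\cC_0$ and their pull-backs to $\cC_r$. A product $\sB_{i_1}\star\dots\star\sB_{i_m}$, $m\ge 0$, is a \emph{Bott--Samelson object}. Let $\cH\subset\cC_r$ be the triangulated subcategory generated by the twists of their direct summands.

For $\cF\in\cC_r$, push $\cF$ forward to $\tg\times\fB\times\cV_r$. Then restrict to the locus where $X=0$, $v=0$ and the first flag is the standard flag $e$. This gives a $T\times\CC^*_q$-equivariant complex $\overline\cF$ on $\fB$.

\begin{lemma}\label{lem:B}
\begin{enumerate}
\item The functor $\sB_i\star(-)$ is self-adjoint.
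\item $\overline{\cF\star\sB_i}\simeq\Cone\bigl(q^{-1}\Omega_p\otimes p^*p_*\overline\cF\to q\,p^*p_*\overline\cF\bigr)$.
\item There is a sheaf $\sigma_i$ on $\St$ that commutes with $\cL_j$ for $j\ne i,i+1$ and with $\cL_i\star\cL_{i+1}$, and fits into exact sequences
\[
0\to q^{-1}\one\to\sB_i\to\sigma_i\to0,\qquad
0\to\cL_i^{-1}\star\sigma_i\star\cL_{i+1}\to\sB_i\to q\one\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Left and right convolution with $\sB_i$ are given by $q\,\pi^*\pi_*$ in the first and second factor of $\St$, where $\pi\colon\tg\to\tg_i$ is the projection. The variety $\tg$ is a divisor in the $\PP^1$-bundle $\tg_i\times_{\fP_i}\fB$, cut out by the section $X\bmod\fb_F$ of $q^2\Omega_p^{-1}$. Hence $\pi^!=q^2\pi^*$, which gives (1). The Koszul resolution of this divisor and base change give (2).

For (3), consider the smooth variety of triples $(X,F,F')$ with $X\in\fb_F$ and $p(F)=p(F')$. In it, $\tg\times_{\tg_i}\tg$ is the zero divisor of $X\colon F'_i/F_{i-1}\to F_{i+1}/F'_i$. Let $x_i$ be the eigenvalue of $X$ on $F_i/F_{i-1}$. This map factors as
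\[
F'_i/F_{i-1}\longrightarrow F_{i+1}/F_i\xrightarrow{\ X-x_i\ }F_{i+1}/F'_i .
\]
The zero divisor of the first arrow is the diagonal $Z_0$. Let $Z_i$ be the zero divisor of the second, and put $\sigma_i=q\,\cO_{Z_i}$.

Marking the bundles of the second flag by a prime, we have $\cL_j=\cL_j'$ for $j\ne i,i+1$ and $\cL_i\otimes\cL_{i+1}=\cL'_i\otimes\cL'_{i+1}$. This gives the commutation statements. Moreover $\cO(-Z_0)=\cL_i^{-1}\otimes\cL'_{i+1}$ and $\cO(-Z_i)|_{Z_0}=q^{-2}\cO$. The required sequences are the two standard filtrations of $\cO_{Z_0+Z_i}$.
\end{proof}

The divisor $Z_i$ is also the one that defines the elementary braid factorizations of \cite{OR16}.

\begin{lemma}\label{lem:gen}
$\cC_r=\langle\,\cL^\lambda\star\cF:\lambda\in\ZZ^n,\ \cF\in\cH\,\rangle$.
\end{lemma}

\begin{proof}
Order $S_n$ by a total order refining the length. Suppose the right side contains all objects supported on the strata before $\St_w\times\cV_r$. The quotient of $\cC_r$ by those objects is the derived category of the open complement $U$ of these strata. So it suffices to obtain, on $U$, all coherent sheaves on the reduced closed subscheme $\St_w\times\cV_r$.

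Such a sheaf is an equivariant sheaf on the vector space $(\fb\cap{}^w\fb)\times\cV_r$ for the group $(B\cap{}^wB)\times\CC^*_q\times A$. A central one-parameter subgroup contracts this space. So the sheaf has a finite resolution by equivariant graded free modules. Each of these is filtered by line bundles, first by the degree of the generators and then by solvability of the group. These line bundles are twists of restrictions of the $\cL^\lambda$.

Let $\sB$ be the Bott--Samelson object of a reduced word for $w$. It is supported on $\St_w\times\cV_r$ and the earlier strata. Over the orbit labelled by $w$, the intermediate flags are determined by the two extreme ones. The conditions that $X\in\fb_F$ preserve them successively are $\ell(w)$ linear equations. Their solutions lie in $\fb_F\cap\fb_{F'}$, which has codimension $\ell(w)$, so the equations are independent. Hence $\sB|_U$ is a twist of $\cO_{\St_w\times\cV_r}$, and the objects $\cL^\lambda\star\sB$ give all the required line bundles.
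\end{proof}

\section{Weights and morphisms}\label{sec:weights}

In this section we compute morphisms out of the unit. We write
\[
\HOM(\cF,\cG)=\bigoplus_{k,\tau}\Hom(\tau\cF,\cG[k]),
\]
where $\tau$ runs over the characters of $\CC^*_q\times A$. We regard this space as a graded representation of $\CC^*_q\times A$.

\subsection{Reduction to a vector space}

The locus in $\bX$ where the two flags coincide is $G\times_BD$, with
\[
D=\fb\times\fn\times\cV_r .
\]
Its embedding $j$ has normal bundle $\fg/\fb$, the potential vanishes on it, and $\bar\Psi(\one)=j_*\cO$. For $\cF\in\cC_r$ put
\[
\cE(\cF)=j^!\bar\Psi(\cF)=j^*\bar\Psi(\cF)\otimes\det(\fg/\fb)[-N].
\]
This is an equivariant graded vector bundle on $D$ with a differential of square zero. By adjunction,
\begin{equation}\label{eq:hom}
\HOM(\one,\cF)=H^\bullet_B(D,\cE(\cF)),\qquad \HOM(\one,\res\,\cF)=H^\bullet_B(D^{\st},\cE(\cF)),
\end{equation}
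where $H^\bullet_B$ is the cohomology of the derived $B$-invariants of $R\Gamma$. The restriction of $\bar\Psi(\cF)$ to $Y=0$ is the push-forward of $\cF$ to $\tg\times\fB\times\cV_r$. Hence
\begin{equation}\label{eq:fiber}
\cE(\cF)|_0\simeq\overline\cF|_e\otimes\det(\fg/\fb)[-N].
\end{equation}

We use two standard devices. First, the derived invariants of a connected group $T\ltimes U'$, with $U'$ unipotent, are computed by the Chevalley--Eilenberg complex $(\bigwedge^\bullet\mathrm{Lie}(U')^*\otimes-)^T$.

Second, suppose a diagonalizable group acts linearly on a vector space and contains a subgroup $\CC^*$ that contracts it. Then an equivariant complex $\cE$ of finite rank is homotopy equivalent to its \emph{minimal model}. This is $\cO\otimes H(\cE|_0)$ with a differential vanishing at the origin. Indeed, $\cE$ is equivariantly free, and the non-zero constant entries of the differential are removed by Gaussian elimination. This applies to $D$ with the group $T\times\CC^*_q\times\CC^*_t\times A$.

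\subsection{The weight bound}

Let $\gamma\in\ZZ^n$ be a cocharacter of $T$. For a $T$-fixed point $x$ of $\fB$ or $\fP_i$, let $m(x)$ be the sum of the positive $\gamma$-weights of the tangent space at $x$, and let $c(x)$ be their number. The fixed points of $\fB$ are labelled by $S_n$. For $\sB=\sB_{i_1}\star\dots\star\sB_{i_m}$ define Laurent polynomials $h_w(\sB)$ by the following equality in the finite Hecke algebra:
\[
(\sigma_{i_1}+q^{-1})\cdots(\sigma_{i_m}+q^{-1})=\sum_w h_w(\sB)\,\sigma_w .
\]

\begin{prop}\label{prop:wt}
Let $\sB$ be a Bott--Samelson object and $w\in S_n$.
\begin{enumerate}
\item For every $\gamma$, all $\gamma$-weights of $H(\overline\sB|_w)$ are at least $-m(w)$.
\item If $\gamma_1<\dots<\gamma_n$, the part of weight $-m(w)$ lies in cohomological degree $-c(w)$. Its $\CC^*_q$-character is $q^{\ell(w)}h_w(\sB)$.
\end{enumerate}
\end{prop}

\begin{proof}
The complex $\overline\one$ is the skyscraper sheaf at $e$. Its derived fiber there is $\bigoplus_k\bigwedge^kT_e^*\fB[k]$, so both claims hold for $\one$. We assume them for $\sB$ and prove them for $\sB\star\sB_i$.

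Let $y\in\fP_i$ be a fixed point, and let $x_+,x_-$ be the fixed points of the line $\PP^1=p^{-1}(y)$. We label them so that the tangent line to $\PP^1$ at $x_+$ has $\gamma$-weight $b\ge0$. Then
\[
m(x_+)=m(y)+b,\qquad m(x_-)=m(y).
\]
The coordinate $z$ on $\PP^1\setminus x_+$ that vanishes at $x_-$ has weight $b$. Consider the triangle
\[
R\Gamma_{x_+}(\PP^1,\overline\sB)\to(p_*\overline\sB)|_y\to R\Gamma(\PP^1\setminus x_+,\overline\sB).
\]
The torus $T$ acts non-trivially on $\PP^1$, so we may use minimal models on both affine charts. The outer terms are then computed by complexes with underlying spaces
\[
z\CC[z]\otimes H(\overline\sB|_{x_+})[-1]\qquad\text{and}\qquad\CC[z]\otimes H(\overline\sB|_{x_-}).
\]
Both have weights at least $-m(y)$, and hence so does $(p_*\overline\sB)|_y$. The bundle $\Omega_p$ has weight $-b$ at $x_+$ and $b$ at $x_-$. So Lemma~\ref{lem:B}(2) gives (1) at both points.

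In the situation of (2) we have $b>0$, and $x_+=w$, $x_-=ws_i$ with $w<ws_i$. Also $c(x_+)=c(y)+1$ and $c(x_-)=c(y)$. Let $f_\pm$ be the characters of the parts of weight $-m(x_\pm)$ for $\sB$. The parts of weight $-m(y)$ of both outer terms lie in degree $-c(y)$. So the part $E$ of weight $-m(y)$ of $H((p_*\overline\sB)|_y)$ lies in that degree and has character $f_++f_-$.

By Lemma~\ref{lem:B}(2), the lowest parts for $\sB\star\sB_i$ are $q^{-1}\Omega_p|_{x_+}\otimes E[1]$ at $x_+$ and $qE$ at $x_-$. They lie in the asserted degrees, and their characters are
\[
f'_+=q^{-1}(f_++f_-),\qquad f'_-=q(f_++f_-).
\]
Right multiplication by $\sigma_i+q^{-1}$ gives $h'_w=q^{-1}h_w+h_{ws_i}$ and $h'_{ws_i}=h_w+qh_{ws_i}$. These are the same recursions after the substitution $f_+=q^{\ell(w)}h_w$, $f_-=q^{\ell(w)+1}h_{ws_i}$.
\end{proof}

Part (1) passes to twists, summands and cones, so it holds on all of $\cH$. The $\gamma$-weights of $\fg/\fb$ are $\gamma_j-\gamma_i$ for $i<j$, and $\cL_i|_e$ has weight $-\gamma_i$. Hence \eqref{eq:fiber} gives the following.

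\begin{cor}\label{cor:wt}
Let $\cF\in\cH$ and $\nu,\gamma\in\ZZ^n$. Every $\gamma$-weight of $H(\cE(\cL^\nu\star\cF)|_0)$ is at least
\[
-\sum_i\nu_i\gamma_i+\sum_{i<j}\min(0,\gamma_j-\gamma_i).
\]
\end{cor}

\subsection{Morphisms before restriction}

The eigenvalues of $X$ on the first flag make morphism spaces into $R$-modules.

\begin{prop}\label{prop:hom}
The following hold in $\cC_r$ for every $r\ge0$.
\begin{enumerate}
\item If $\cF\in\cH$ and $\nu_1+\dots+\nu_k>0$ for some $k$, then $\HOM(\one,\cL^\nu\star\cF)=0$.
\item For a Bott--Samelson object $\sB$, the space $\HOM(\one,\sB)$ lies in cohomological degree $0$. It is a free $R$-module of graded rank $h_e(\sB)$.
\end{enumerate}
\end{prop}

\begin{proof}
Call $\gamma$ \emph{negative} if $\gamma_1\le\dots\le\gamma_n\le0$. For such $\gamma$, all weights of $\CC[D]$ and of $\bigwedge^\bullet\fn^*$ are non-negative, and the second sum in Corollary~\ref{cor:wt} is zero. We compute \eqref{eq:hom} by the complex $(\bigwedge^\bullet\fn^*\otimes\Gamma(D,\cE))^T$, filtered by exterior degree. On each graded piece we may replace $\cE$ by its minimal model.

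For (1), take $\gamma=(-1,\dots,-1,0,\dots,0)$ with $k$ non-zero entries. All weights are then positive, so there are no invariants.

For (2), take $\gamma_1<\dots<\gamma_n<0$. The weight zero part of $\bigwedge^\bullet\fn^*\otimes\CC[D]$ is $R$, in exterior degree zero. Let $E$ be the part of $H(\cE(\sB)|_0)$ of $\gamma$-weight zero. A $T$-weight of $E$ is non-negative on the cone of negative cocharacters and vanishes at an interior point of that cone. It is therefore zero, and we are left with the complex $R\otimes E$. By Proposition~\ref{prop:wt}(2) and \eqref{eq:fiber}, $E$ lies in degree $0$ and has character $h_e(\sB)$. In particular the differential vanishes.
\end{proof}

\subsection{The unstable locus}

\begin{prop}\label{prop:window}
Let $\cF\in\cH$ and suppose $\nu_i\le r-1$ for all $i$. Then $\res$ induces an isomorphism
\[
\HOM(\one,\cL^\nu\star\cF)\xrightarrow{\ \sim\ }\HOM(\one,\res(\cL^\nu\star\cF)).
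\]
\end{prop}

\begin{proof}
Put $\cE=\cE(\cL^\nu\star\cF)$. For $(X,Y,v)\in D$ let $V'=\CC\langle X,Y\rangle v(\CC^r)$. For a non-empty subset $J\subset\{1,\dots,n\}$, let $V_J\subset\CC^n$ be spanned by the basis vectors with indices \emph{not} in $J$. Let $\Sigma_J\subset D$ be the reduced locus where $V'$ lies in the Schubert cell $B\cdot V_J$.

These loci partition $D\setminus D^{\st}$. Order them by $\dim V'$ and then by the dimension of the cell. Each is then closed in the complement of the previous ones. By \eqref{eq:hom} it suffices to show that the $B$-equivariant local cohomology of $\cE$ along each $\Sigma_J$ vanishes.

\emph{The normal bundle.} Let $B_J\subset B$ be the stabilizer of $V_J$, with Lie algebra $\fb_J$. Let $D_J\subset D$ be the linear subspace where $X,Y$ preserve $V_J$ and $v(\CC^r)\subset V_J$. Let $\Sigma^0\subset D_J$ be the open set where $V'=V_J$. The subspace $V'$ defines an equivariant morphism $\Sigma_J\to B/B_J$, so $\Sigma_J=B\times_{B_J}\Sigma^0$. Thus $\Sigma_J$ is smooth, and its normal bundle $\cN$ satisfies
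\begin{equation}\label{eq:normal}
0\to(\fb/\fb_J)\otimes\cO\to(D/D_J)\otimes\cO\to\cN|_{\Sigma^0}\to0 .
\end{equation}
Let $\gamma$ be the indicator vector of $J$, and put
\[
d=\#\{(i,j): i<j,\ i\in J,\ j\notin J\}.
\]
The spaces $\fb/\fb_J$ and $D/D_J$ have dimensions $d$ and $2d+r|J|$, and $\gamma$ acts on both with weight $1$. Hence $\cN$ has rank $d+r|J|$. All $\gamma$-weights of $\fb_J$ and $D_J$ are non-positive.

\emph{Vanishing.} The local cohomology sheaf of $\cO$ along $\Sigma_J$ has an exhaustive increasing filtration with quotients $\det\cN\otimes\Sym^k\cN$, $k\ge0$. So it suffices to prove that
\begin{equation}\label{eq:stratum}
H^\bullet_{B_J}\bigl(\Sigma^0,\ \cE\otimes\det\cN\otimes\Sym^k\cN\bigr)=0 .
\end{equation}
The Chevalley--Eilenberg factor $\bigwedge^\bullet(\fn\cap\fb_J)^*$ has non-negative $\gamma$-weights. It is therefore enough to show that the non-equivariant cohomology has only positive $\gamma$-weights. This claim involves only the torus action, so we may replace $\cE$ by its minimal model on $D$.

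Cover $\Sigma^0$ by the principal open subsets of $D_J$ on which a given collection of vectors, each a word in $X,Y$ applied to a column of $v$, is a basis of $V_J$. The defining determinants are homogeneous of $\gamma$-weight zero. So functions on these sets and on their intersections have non-negative weights. By \eqref{eq:normal}, sections of $\det\cN\otimes\Sym^k\cN$ over them have weights at least $d+r|J|$.

By Corollary~\ref{cor:wt}, the generators of $\cE$ have weights at least $-\sum_{i\in J}\nu_i-d$. Every weight of the \v Cech complex is therefore at least
\[
r|J|-\sum_{i\in J}\nu_i\ \ge\ |J|\ >\ 0 .
\]
This proves \eqref{eq:stratum}.
\end{proof}

\section{Soergel bimodules and braids}\label{sec:braids}

In this section we identify $\cH$ and describe how it commutes with line bundles.

\subsection{The finite Hecke category}

We grade bimodules by the action of $\CC^*_q$, so that linear functions on $\ft$ have weight $q^{-2}$. The generators of $\SBim_n$ are the self-adjoint bimodules $q\,R\otimes_{R^{s_i}}R$. Soergel's Hom formula \cite[Theorem 5.15]{So} says that the morphisms from $R$ to a product of generators form a free $R$-module, whose graded rank is the coefficient $h_e$ defined above.

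\begin{prop}\label{prop:soergel}
There is a fully faithful exact monoidal functor $\Ho(\SBim_n)\to\cC_r$ that sends the generators to the $\sB_i$. The category $\cH$ is the direct sum of the twists of its image by the characters of $A$.
\end{prop}

\begin{proof}
First let $r=0$. Let $\fc\simeq\ft/S_n$ be a Kostant slice in $\fg$. It is stable under $\CC^*_q$ once the action is corrected by a cocharacter of $G$. The map $G\times\fc\to\fg$ is smooth and its image is the regular locus. Moreover $\tg\times_\fg\fc=\ft$ and $\tg_i\times_\fg\fc=\ft/s_i$. Base change to $\fc$ is thus a monoidal functor $\VV$ from $\cC_0$ to the derived category of graded $R\otimes_{R^{S_n}}R$-modules, and $\VV(\sB_i)=q\,R\otimes_{R^{s_i}}R$.

Let $\sB,\sB'$ be Bott--Samelson objects. By Lemma~\ref{lem:B}(1) and Proposition~\ref{prop:hom}(2), the space $\HOM(\sB,\sB')$ lies in degree $0$ and is torsion-free over $\CC[\fg]^G$. By Soergel's formula it has the same graded dimension as the space of bimodule maps $\VV\sB\to\VV\sB'$.

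Over the regular semisimple locus the maps $\tg\to\tg_i$ are finite \'etale. So $\sB$ and $\sB'$ are sheaves there, and a map between them is determined by its restriction to the slice. A morphism killed by $\VV$ is therefore annihilated by a power of the discriminant, and so is zero. Thus $\VV$ is injective on $\HOM(\sB,\sB')$, and hence bijective.

Consider the full subcategory of $\cC_0$ formed by the summands of sums of twists of Bott--Samelson objects. We have shown that $\VV$ identifies it monoidally with $\SBim_n$. Its negative Ext groups vanish, so the same holds in the $\infty$-categorical enhancement. The forgetful functor from idempotent complete stable $\infty$-categories to idempotent complete additive ones has a symmetric monoidal left adjoint. On ordinary additive categories this adjoint is given by bounded complexes \cite[section 3.4]{LMRSW}. Hence the inclusion of $\SBim_n$ extends to an exact monoidal functor $\Ho(\SBim_n)\to\cC_0$. It is fully faithful because $\HOM(\sB,\sB')$ lies in degree $0$.

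For $r>0$, pull-back replaces $\HOM(\cF,\cG)$ by $\HOM(\cF,\cG\otimes\CC[\cV_r])$. The center of $G$ acts trivially on the objects just considered, and its invariants in $\CC[\cV_r]$ are the constants. So the morphism spaces do not change, and $A$ acts on them trivially.
\end{proof}

\subsection{The affine braid group}

The spaces $\Hom(q^{-1}\one,\sB_i)$ and $\Hom(\sB_i,q\one)$ are one-dimensional. By Lemma~\ref{lem:B}(3), the objects $\sigma_i$ and $\cL_i^{-1}\star\sigma_i\star\cL_{i+1}$ are therefore the images of the Rouquier complexes $[q^{-1}\one\to\sB_i]$ and $[\sB_i\to q\one]$. These complexes are mutually inverse and satisfy the braid relations \cite{Ro}. Consequently
\begin{equation}\label{eq:bern}
\sigma_i\star\cL_{i+1}\simeq\cL_i\star\sigma_i^{-1},\qquad \sigma_i^{-1}\star\cL_i\simeq\cL_{i+1}\star\sigma_i .
\end{equation}
So $\sigma_i$ and $\Delta_i=\cL_i$ satisfy \eqref{eq:aff}. In particular, the invertible objects $\sigma_w\in\cH$ are well defined up to isomorphism.

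Put $\sigma'_w=(\sigma_{w^{-1}})^{-1}$. We need two facts about Rouquier complexes. First, each of $\sigma_w$ and $\sigma_w'$ consists of one copy of the indecomposable bimodule labelled by $w$, together with indecomposables lower in the Bruhat order. Hence $\cH=\langle\sigma_w:w\in S_n\rangle$ and $\sigma_w\in\langle\sigma'_x:x\le w\rangle$. Second, $\HOM(\sigma'_x,\sigma_u)=0$ for $x\ne u$, by a theorem of Libedinsky and Williamson \cite{LW}. Together these give
\begin{equation}\label{eq:bruhat}
\HOM(\sigma_w,\sigma_u)=0\qquad\text{unless }u\le w .
\end{equation}

For an interval $I\subset\ZZ$, finite or not, put
\[
\cC^I=\langle\,\cL^\lambda\star\cF:\lambda\in I^n,\ \cF\in\cH\,\rangle=\langle\,\cL^\lambda\star\sigma_w:\lambda\in I^n,\ w\in S_n\,\rangle .
\]

\begin{lemma}\label{lem:convex}
We have $\cH\star\cC^I\subset\cC^I$. In particular, $\cC^{\ge0}$ and $\cC^{\le0}$ are closed under convolution.
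\end{lemma}

\begin{proof}
Let $\cH_i=\langle\one,\sigma_i\rangle=\langle\one,\sigma_i^{-1}\rangle$. By \eqref{eq:bern}, both $\cH_i\star\cL_i$ and $\cH_i\star\cL_{i+1}$ lie in $\langle\cL_i\star\cH_i,\ \cL_{i+1}\star\cH_i\rangle$.

The object $\cL^\lambda$ is the product of a line bundle commuting with $\sigma_i$ and of the $|\lambda_i-\lambda_{i+1}|$-th power of $\cL_i$ or $\cL_{i+1}$. Move these factors across $\cH_i$ one at a time. We find that $\sigma_i\star\cL^\lambda$ lies in the subcategory generated by the $\cL^\mu\star\cH_i$, with $\mu$ on the segment from $\lambda$ to $s_i\lambda$. If $\lambda\in I^n$, then so is $\mu$. Since $\cH$ is generated by products of the $\sigma_i$, the lemma follows.
\end{proof}

\section{The framed category}\label{sec:proofs}

In this section we prove the statements of the introduction.

\subsection{Proof of Theorem~\ref{thm:main}(1)}

Convolution with an invertible object is an equivalence, so
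\begin{equation}\label{eq:move}
\HOM(\cL^\lambda\star\sigma_w,\ \cL^\mu\star\sigma_u)=\HOM(\one,\ \cL^{\mu-\lambda}\star\sigma_u\star\sigma_w^{-1}).
\end{equation}
Since $\res$ is monoidal, the same holds compatibly in $\MFfr$. If all $\lambda_i\ge0$ and all $\mu_i\le r-1$, then Proposition~\ref{prop:window} applies to the right side. Passing to cones, we get
\begin{equation}\label{eq:ff}
\HOM(\cF,\cG)\xrightarrow{\ \sim\ }\HOM(\res\,\cF,\res\,\cG)\qquad\text{for }\cF\in\cC^{\ge0},\ \cG\in\cC^{\le r-1}.
\end{equation}
In particular $\res$ is fully faithful on $\cC^{[0,r-1]}$. The essential image $\mathcal W$ of this subcategory is thus a triangulated subcategory of $\MFfr$.

By Lemma~\ref{lem:convex}, $\mathcal W$ is stable under left convolution with $\sigma_i^{\pm1}$. The $k$-th term of the complex \eqref{eq:kos} is a sum of twists of $\cL_n^k$, and the two extreme terms have rank one. Since $\res(\Kos)=0$, both $\res(\cL_n^{r})$ and $\res(\cL_n^{-1})$ lie in $\langle\res(\cL_n^k):0\le k\le r-1\rangle$. Hence $\mathcal W$ is stable under left convolution with $\cL_n^{\pm1}$. By \eqref{eq:aff} it is stable under all $\cL_i^{\pm1}$.

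So $\mathcal W$ contains $\res(\cL^\lambda\star\cF)$ for all $\lambda\in\ZZ^n$ and $\cF\in\cH$. By Lemma~\ref{lem:gen} and the essential surjectivity of $\res$, we have $\mathcal W=\MFfr$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(2)}

By part (1) we may compute in $\cC_r$. Order the pairs $(\lambda,w)$ lexicographically in $\lambda$, and then by a total order on $S_n$ refining the Bruhat order.

Suppose the space \eqref{eq:move} is non-zero. By Proposition~\ref{prop:hom}(1), all partial sums of $\mu-\lambda$ are non-positive, so $\mu\le\lambda$ lexicographically. If $\mu=\lambda$, then $u\le w$ by \eqref{eq:bruhat}. Hence $(\mu,u)\le(\lambda,w)$, which proves semiorthogonality.

The endomorphism algebra of $\cL^\lambda\star\sigma_w$ is $\HOM(\one,\one)=R$, in cohomological degree $0$. So $\langle\cL^\lambda\star\sigma_w\rangle$ is the bounded homotopy category of equivariant free $R$-modules of finite rank. By Hilbert's syzygy theorem this is the stated derived category. \qed

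\subsection{Proof of Theorem~\ref{thm:main}(3)}

By Proposition~\ref{prop:res}, $\res$ kills $\cI$ and induces an essentially surjective monoidal functor $\cC_r/\cI\to\MFfr$. We claim that every $\cF\in\cC_r$ admits morphisms
\begin{equation}\label{eq:approx}
\cF^+\to\cF\to\cF^-,\qquad\cF^+\in\cC^{\ge0},\quad\cF^-\in\cC^{\le0},
\end{equation}
whose cones lie in $\cI$.

Splitting off the last term of \eqref{eq:kos} gives a morphism $\cK^+\to\one$ with cone $\Kos$, where $\cK^+\in\langle\cL_n^k:1\le k\le r\rangle$. Let $\beta=\sigma_i\star\dots\star\sigma_{n-1}$. By \eqref{eq:bern} we have $\beta\star\cL_n\in\cL_i\star\cH$. So by Lemma~\ref{lem:convex},
\[
\cK_i^+:=\beta\star\cK^+\star\beta^{-1}\in\cL_i\star\cC^{\ge0},
\]
and there is a morphism $\cK_i^+\to\one$ with cone in $\cI$.

By Lemma~\ref{lem:gen} we can write $\cF\simeq\cL^\lambda\star\cF_0$ with $\cF_0\in\cC^{\ge0}$, for some $\lambda$. The morphism $\cL^\lambda\star\cK_i^+\star\cF_0\to\cF$ has cone in $\cI$, and its source lies in $\cL^\lambda\star\cL_i\star\cC^{\ge0}$. We have thus raised $\lambda_i$ by one. After finitely many such steps all $\lambda_i$ are non-negative, and we obtain $\cF^+$.

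To construct $\cF^-$, split off the first term of \eqref{eq:kos} and multiply by its inverse. This gives a morphism $\one\to\cK^-$ with cone in $\cI$, where $\cK^-\in\langle\cL_n^{-k}:1\le k\le r\rangle$. Its conjugate by $\sigma_i^{-1}\star\dots\star\sigma_{n-1}^{-1}$ has target in $\cL_i^{-1}\star\cC^{\le0}$, and the same iteration applies. This proves the claim.

By \eqref{eq:ff} and \eqref{eq:approx}, every morphism $\res\,\cF\to\res\,\cG$ comes from a morphism $\cF^+\to\cG^-$. So the induced functor is full. Suppose $\res\,\cF=0$. Then the composition $\cF^+\to\cF^-$ vanishes by \eqref{eq:ff}. It is also invertible in $\cC_r/\cI$, so $\cF$ is zero there. A full exact functor that kills no non-zero object is faithful. \qed

\subsection{Proof of Theorem~\ref{thm:K}}

The classes of $\res(\sigma_i)$ and $\res(\cL_i)$ satisfy the relations of the affine braid group. Lemma~\ref{lem:B}(3) gives
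\[
[\sigma_i]=[\sB_i]-q^{-1},\qquad[\sigma_i^{-1}]=[\sB_i]-q,
\]
and the quadratic relation in \eqref{eq:hecke} follows. The class of $\Kos$ is $\prod_j(1-a_j^{-1}[\cL_n])$. It vanishes after restriction, which is the cyclotomic relation. This defines $\phi^{\mathrm{ct}}$.

Each piece of the decomposition in Theorem~\ref{thm:main}(2) has Grothendieck group $\Lambda$. So the classes of the objects $\res(\cL^\lambda\star\sigma_w)$ form a $\Lambda$-basis of $\mathrm K(\MFfr)$. They are the images of the basis \eqref{eq:AK}, so $\phi^{\mathrm{ct}}$ is an isomorphism. \qed

The normalization of the generators plays no role in this statement. Suppose a $\Lambda$-algebra homomorphism $\Hct\to\mathrm K(\MFfr)$ has in its image all classes $[\cL^\lambda]$ and, for each $i$, the class of some line bundle twist of $\sigma_i$. Then it is a surjection between free modules of the same finite rank, and hence an isomorphism.

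\subsection{Proof of Theorem~\ref{thm:S} and Corollary~\ref{cor:flat}}

For $r=1$ the subcategory in Theorem~\ref{thm:main}(1) is $\cH$. So the monoidal functor $\res\colon\cH\to\MF^{\mathrm{fr}}_{n,1}$ is an equivalence, and Theorem~\ref{thm:S} follows from Proposition~\ref{prop:soergel}.

For the corollary, let $A$ be trivial and take the composition
\[
\cC_0\to\cC_1\xrightarrow{\ \res\ }\MF^{\mathrm{fr}}_{n,1}\simeq\Ho(\SBim_n).
\]
By construction it is isomorphic to the identity on $\Ho(\SBim_n)\subset\cC_0$. It sends $\cL_n$ to the unit, because $\Kos$ is the cone of a morphism $\cL_n\to\one$. \qed

\end{document}
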